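\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\PU}{\mathbf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CHS}{\mathsf{CHS}}
\newcommand{\ODS}{\mathsf{ODS}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Obj}{\mathsf{Obj}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Full}{\mathrm{Full}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\id}{\mathrm{id}}

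\begin{document}

\title{Strong conceptual completeness for compact Hausdorff structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all continuous, computable and Borel functors between groupoids of compact metrizable structures. Up to natural isomorphism they are exactly the interpretations in a logic with hyperspace sorts, and the domain can always be taken inside the double hyperspace $\V(\V(2^\IN\times M)\times 2^\IN)$. This is the compact Hausdorff counterpart of strong conceptual completeness for countable structures. The first-order counterpart is false, and one hyperspace is not enough.

As applications, we show that every functor on compact metrizable spaces that preserves limits of inverse sequences is definable, and that a countable structure computed functorially from a compact space depends only on the shape of the space.
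\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper, we determine which constructions on compact Hausdorff structures are continuous, which are computable, and which are Borel. We work with the effective quasi-Polish category $\CHS$ of M.~de~Brecht \cite{dB}, and with categories of structures built from it. In each of the three cases, we show that every functor is isomorphic to one given by an interpretation, that is, by formulas defining the new structure inside the old one (Theorems~\ref{thm:main} and~\ref{thm:borel}).

Results of this kind are called strong conceptual completeness theorems, after M.~Makkai \cite{Makkai}. For countable structures they are well understood. Every continuous functor from the groupoid of countable models of a $\sigma$-coherent theory to the category $\ODS$ of overt discrete spaces is an imaginary sort of the theory. This is a form of the representation theorem of A.~Joyal and M.~Tierney \cite{JT}, proved for quasi-Polish groupoids by R.~Chen \cite{Chen19,Chen25} and formulated in terms of $\ODS$ in \cite{dBetale,dBlogic}. The computable version is due to M.~Harrison-Trainor, A.~Melnikov, R.~Miller and A.~Montalb\'an \cite{HMMM}, and the Borel version is in \cite{HMM} and \cite{Chen19}.

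On the compact side, the categories of models have only recently been constructed. G.~Manuell and J.~Wrigley \cite{MW} introduced \emph{dual geometric logic}, which has finite disjunctions, infinite conjunctions and existential quantifiers. They built classifying localic groupoids for its compact Hausdorff models and proposed a theory of dual toposes (the classifier for the empty theory was found independently by S.~Henry and C.~Townsend \cite{HT}). The duality between $\ODS$ and $\CHS$ suggests that the continuous functors into $\CHS$ should be the imaginary sorts of this logic. This fails already for the empty theory, because the Vietoris hyperspace $\V(M)$ is not such a sort.

We show that two additions repair the statement: hyperspace sorts with their bounded quantifiers, and a quantifier over closed covers. With them, every continuous functor on the groupoid of isomorphisms of any class of compact structures is a definable quotient of a definable subset of
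\[\V(\V(2^\IN\times M)\times 2^\IN).\]
If the functor is computable then so are the formulas, even when the functor is only given by Turing functionals (Theorem~\ref{thm:turing}). Borel functors are obtained by adding a symbol for the whole space and the co-Heyting difference of closed sets. Neither the second hyperspace nor the cover quantifier can be omitted (Theorem~\ref{thm:optimal}).

The theorem has consequences that do not mention logic. A continuous functor defined only on isomorphisms extends to all homomorphisms, uniquely up to isomorphism. Every functor on compact metrizable spaces that preserves limits of inverse sequences is a subquotient of the double hyperspace above (Theorem~\ref{thm:limits}). This applies, for example, to all normal functors in the sense of E.~Shchepin \cite{Shchepin}. Finally, a countable structure that is computed functorially from a compact space is a shape invariant (Theorem~\ref{thm:shape}). For nondegenerate continua this remains true when the algorithm is also given overt information. So no such algorithm can distinguish an arc from a disc or from a pseudo-arc.

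Compact structures with closed relations were studied by C.~Rosendal and J.~Zielinski \cite{RZ}. Invariant Borel classes of compact spaces can be described through their function algebras, using the Lopez-Escobar theorems for metric structures in \cite{BDNT,CL}. We know of no earlier description of functors in a language of the spaces themselves.

Several of our tools are borrowed. Partial surjections from Cantor space replace the enumerations of \cite{JT}, as they do in \cite{MW}. Bounded positive formulas come from positive set theory \cite{FH}, and the Borel case uses the method of R.~Vaught \cite{Vaught}. The new difficulty is that the space of partial surjections is not compact. We therefore quantify over its closure, and use monotonicity to show that the extra points do no harm.

Throughout, formulas are identified when they agree on the class of structures under consideration. We do not give a proof calculus. It remains open whether there is a natural complete one, and whether our results extend to non-metrizable locales.

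The paper is organized in the following way. Section~\ref{sec:prelim} sets up the categories of structures and Section~\ref{sec:logic} the logic. Section~\ref{sec:names} proves definability for relations. The continuous and computable theorems are in Section~\ref{sec:main}, the Borel theorem in Section~\ref{sec:borel}, and the lower bounds in Section~\ref{sec:optimal}. Turing functors are treated in Section~\ref{sec:turing}, and the applications in Sections~\ref{sec:limits} and~\ref{sec:shape}.

\section{Preliminaries}\label{sec:prelim}

A \emph{compactum} is a compact metrizable space, possibly empty. We write $C=2^\IN$ for Cantor space. For a compactum $X$, the set of all closed subsets of $X$ is denoted $\V(X)$ when it has the Vietoris topology, and $\PU(X)$ when it has the upper Vietoris topology. Topological categories, and continuous and computable functors and natural transformations, are as in \cite{dB}.

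Words in parentheses give the effective version of a statement. In those versions signatures are computable, and countable families are assumed to be uniformly given.

\subsection{Closed families}\label{sec:families}

Let $B$ be a subspace of an effective quasi-Polish space, and $Z$ a computably compact metric space. A map $b\mapsto Q_b$ from $B$ to $\PU(Z)$ is continuous (computable) if and only if its graph is a closed (relatively $\Pi^0_1$) subset of $B\times Z$. We then call it an \emph{(effectively) closed family}.

Such families are stable under finite unions, countable intersections, products, and projection along a compact factor, hence under relational composition. They are also stable under the quantifier $(\forall z\in A)$, where $A$ ranges over $\V(Z)$, because meeting an open set is an open condition on $A$.

If $Z$ is zero-dimensional, the topology of $\PU(Z)$ is generated by the conditions of missing a given clopen set. For tuples of closed sets, $a\subseteq a'$ denotes componentwise inclusion. This is the reverse of the specialization order, so continuous maps between spaces of such tuples preserve $\subseteq$.

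\subsection{Sorts}

\emph{Sorts} are generated from two symbols $\sM$ and $\sC$ by the operations $\times$ and $\V$. A sort is \emph{pure} if it does not contain $\sM$. Each sort $\sigma$ determines a functor on compacta, where $\sM(X)=X$ and $\sC(X)=C$. These functors preserve embeddings, surjections, and preimages and decreasing intersections of closed subspaces.

The space $Z_\sigma=\sigma(C)$ is computably compact and zero-dimensional, and we fix a computable embedding $j\colon Z_\sigma\to C$. Note that $Z_\sigma$ is also the value of the pure sort obtained by replacing $\sM$ with $\sC$.

A closed relation $\rho\subseteq X\times Y$ lifts to a closed relation $\bar\sigma(\rho)\subseteq\sigma(X)\times\sigma(Y)$. The lifting is $\rho$ for $\sM$, is equality for $\sC$, and is taken coordinatewise for products. For $\V\sigma$ it is the Egli--Milner relation, which relates $A$ to $A'$ when each element of either set is $\bar\sigma(\rho)$-related to an element of the other. Lifting is monotone in $\rho$ and preserves closed families.

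Let $f\colon D\to W$ and $f'\colon D'\to W$ be continuous maps on closed subsets of $X$ and $Y$, and let $\rho=\{(x,y)\mid f(x)=f'(y)\}$. Induction on $\sigma$ gives
\begin{equation}\label{eq:lift}
\bar\sigma(\rho)=\{(u,u')\in\sigma(D)\times\sigma(D')\mid \sigma(f)(u)=\sigma(f')(u')\}.
\end{equation}

\subsection{Categories of structures}

A \emph{signature} $L$ is a countable set of relation symbols $R$, each with a sort $\sigma_R$. An \emph{$L$-structure} is a compactum $M$ with closed sets $R^M\subseteq\sigma_R(M)$. A \emph{homomorphism} is a continuous map $f\colon M\to N$ such that each $\sigma_R(f)$ maps $R^M$ into $R^N$.

Ordinary relations have sort $\sM\times\cdots\times\sM$. A useful higher-order example is the relation $\Full^M=\{M\}\subseteq\V(M)$, whose homomorphisms are the surjections.

\begin{definition}
The topological category $\Str(L)$ is defined as follows.
\begin{itemize}
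\item An object, or \emph{presentation}, is a tuple $p=(E^p,(R^p)_{R\in L})$. Here $E^p$ is a closed partial equivalence relation (PER) on $C$, with domain $D_p$ and quotient map $q_p\colon D_p\to M_p$. Each $R^p\subseteq Z_{\sigma_R}$ is the preimage under $\sigma_R(q_p)$ of a closed set $R^{M_p}\subseteq\sigma_R(M_p)$.
\item A morphism is a triple $(G,p,p')$, where $G=\{(s,s')\mid f(q_p(s))=q_{p'}(s')\}$ for a homomorphism $f\colon M_p\to M_{p'}$. We call $G$ its \emph{graph}.
\item Every component has the upper Vietoris topology.
\end{itemize}
\end{definition}

For $L=\emptyset$ this is $\CHS$. The defining conditions are inclusions between effectively closed families, hence $\Pi^0_2$, so $\Str(L)$ is an effective quasi-Polish category. An open set is nonempty exactly when it meets every member of $\Full$. Thus a presentation of $(M,\Full)$ also carries overt information, as a computably compact metric space does.

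We call $w\in\sigma(D_p)$ a \emph{code} for $\sigma(q_p)(w)$. For $Q\subseteq\sigma(M_p)$, the set of codes for elements of $Q$ is denoted $Q^p$.

From now on $\cK$ is an arbitrary class of $L$-structures closed under isomorphism, such as the class of models of a theory. We also write $\cK$ for the full subcategory of $\Str(L)$ on the presentations of its members, and $\cK^{\cong}$ for the groupoid of isomorphisms in it. Both have the subspace topologies. We fix a second signature $L'$.

\section{A logic for compact structures}\label{sec:logic}

For a closed subset $A$ of a compactum $X$, define
\[\Cov(A)=\{\rho\in\V(C\times X)\mid \text{the projection of $\rho$ to $X$ is $A$}\}.\]
This is a nonempty compact space. Each $\rho\in\Cov(A)$ is a refining sequence of finite closed covers of $A$, whose $n$-th term consists of the $\rho$-images of the cylinders of length $n$.

\subsection{Formulas}

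\begin{definition}
Terms are built from sorted variables by pairing and projection. The \emph{positive formulas} are generated by:
\begin{enumerate}
\item the atomic formulas $R(t)$, $t=t'$, $t\in t'$, and $U(t)$, where in the last case $t$ has a pure sort and $U$ is a clopen set;
\item finite disjunctions, and countable conjunctions with finitely many free variables;
\item the quantifiers $(\exists x)$ and $(\forall x\in t)$;
\item the \emph{cover quantifier} $(\forall\rho\in\Cov(t))$, where $t$ has sort $\V\sM$.
\end{enumerate}
A positive formula is \emph{computable} if its conjunctions are c.e., in the usual sense of computable infinitary logic.

\emph{Extended formulas} may also use the atomic formula $\Full(t)$, which says that $t$ is the whole space, and the connective $\varphi\setminus\psi$. The latter denotes the closure of the set-theoretic difference in the product of the sorts of its free variables.
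\end{definition}

We combine the free variables of $\varphi$ into one variable of a product sort $\sigma$. We write $\varphi^M\subseteq\sigma(M)$ for the set it defines, and $\varphi^p$ for the codes of elements of $\varphi^{M_p}$. The recursive definition of the lifting expresses $(w,u)\in\bar\sigma(\rho)$ by a finite positive formula when $\rho$ has sort $\V(\sC\times\sM)$.

\begin{lemma}\label{lem:sound}
If $\varphi$ is a (computable) positive formula, then $p\mapsto\varphi^p$ is an (effectively) closed family, and $\varphi$ is preserved by homomorphisms. If $\varphi$ is an extended formula, then each $\varphi^M$ is closed and $p\mapsto\varphi^p$ is Borel.
\end{lemma}
\begin{proof}
We argue by induction, computing on codes. By (\ref{eq:lift}), $\bar\sigma(E^p)$ is the relation of coding the same element. If $\tilde A$ is a code for $A$, then the elements of $A$ are exactly those coded by members of $\tilde A$. Together with Section~\ref{sec:families}, this handles everything except the cover quantifier.

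For that we use two facts. First, if $f\colon X\to Y$ is continuous then
\begin{equation}\label{eq:cov}
\Cov(f[A])=\{(\id\times f)[\rho]\mid\rho\in\Cov(A)\},
\end{equation}
because $\rho'\in\Cov(f[A])$ is the image of $\{(s,x)\in C\times A\mid (s,f(x))\in\rho'\}$. Second, $\Cov\colon\V(C)\to\V\V(C\times C)$ is computable. Indeed, the truncations to length $n$ of the members of $\Cov(A)$ are exactly the subsets of $2^n\times 2^n$ that project onto the truncation of $A$.

By (\ref{eq:cov}) for $f=q_p$, the cover quantifier is computed on codes by a bounded quantifier over $\Cov(\tilde A)$. This proves the first claim. Preservation follows by the same induction, again using (\ref{eq:cov}).

We have seen that the positive operations act continuously on sets of codes, so they also preserve Borel families. Since $\sigma(q_p)$ is a closed surjection, $(\varphi\setminus\psi)^p$ is the saturation of the closure of $\varphi^p\setminus\psi^p$. That closure meets a clopen set $U$ if and only if $\varphi^p\cap U\not\subseteq\psi^p$, which is a Borel condition.

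Finally, a code $\tilde A$ fails to satisfy $\Full$ if and only if some clopen $U$ meets $D_p$ and has $E^p\cap(U\times\tilde A)=\emptyset$. So $p\mapsto\Full^p$ has a Borel graph with compact sections, and is therefore Borel (Theorem~28.8 of \cite{Kechris}).
\end{proof}

\subsection{Interpretations}

\begin{definition}
An \emph{interpretation} $I$ of $L'$ over $\cK$ consists of a sort $\tau$, a formula $\varepsilon(u,u')$ with $u,u'$ of sort $\tau$, and for each $S\in L'$ a formula $\varphi_S$ of sort $\sigma_S[\tau/\sM]$. For each $M\in\cK$ we require that:
\begin{itemize}
\item $\varepsilon^M$ is a PER on $\tau(M)$, whose quotient we denote by $I(M)$;
\item $\varphi_S^M$ is the preimage of a set $S^{I(M)}\subseteq\sigma_S(I(M))$.
\end{itemize}
A \emph{definable homomorphism} from $I$ to $J$ is a formula that defines, in each $M\in\cK$, the preimage of the graph of a homomorphism $I(M)\to J(M)$. Two such formulas are identified if they agree on $\cK$.
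\end{definition}

The positive interpretations and positively definable homomorphisms form a category $\Int(\cK,L')$. Each of its objects gives a functor $F_I\colon\cK\to\Str(L')$. The presentation $F_I(p)$ is the image under $j$ of $(\varepsilon^p,(\varphi_S^p)_{S\in L'})$. The graph of $F_I(G,p,p')$ is the image under $j\times j$ of the relational composite of $\varepsilon^p$, $\bar\tau(G)$ and $\varepsilon^{p'}$.

By Lemma~\ref{lem:sound}, $F_I$ is continuous (computable), and definable homomorphisms give continuous (computable) natural transformations. In the same way, an extended interpretation gives a Borel functor on $\cK^{\cong}$.

\section{Names and definable relations}\label{sec:names}

A \emph{name} of a compactum $M$ is a member of $\Cov(M)$ that is the graph of a function on a closed subset of $C$. For a presentation $p$, the graph $\nu_p$ of $q_p$ is a name of $M_p$. If $\theta$ is a name of $M$ and $A\subseteq M$ is closed, we put
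\[\theta|A=\theta\cap(C\times A)\in\Cov(A).\]

\begin{lemma}\label{lem:dense}
The names of $M$ form a dense $G_\delta$ subset of $\Cov(M)$.
\end{lemma}
\begin{proof}
For each $r>0$, the condition that all vertical sections of $\rho$ have diameter less than $r$ is open. So the names form a $G_\delta$ set.

For density we may assume $M\neq\emptyset$. Given $\rho\in\Cov(M)$ and $r>0$, take a finite $r$-dense subset $\{(s_i,x_i)\mid i<k\}$ of $\rho$ in the maximum metric. Choose pairwise disjoint nonempty clopen sets $D_i\subseteq C$ within distance $r$ of $s_i$. Choose continuous surjections from $D_i$ onto the closed ball of radius $r$ around $x_i$. These balls cover $M$, so the union of the graphs is a name. Its Hausdorff distance from $\rho$ is at most $2r$.
\end{proof}

Let $M$ be an $L$-structure. For \emph{arbitrary} closed relations $\rho,\rho'\subseteq C\times M$, define
\begin{align*}
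G(\rho,\rho')&=\{(s,s')\mid(\exists x)\,[(s,x)\in\rho\wedge(s',x)\in\rho']\},\\
R(\rho)&=\{w\in Z_{\sigma_R}\mid(\exists u)\,[R(u)\wedge(w,u)\in\bar\sigma_R(\rho)]\},\\
p(\rho)&=(G(\rho,\rho),(R(\rho))_{R\in L}),\\
g(\rho,\rho')&=(G(\rho,\rho'),p(\rho),p(\rho')).
\end{align*}
These tuples of closed sets are monotone in $\rho$ and $\rho'$. The statement that a given component meets a given clopen set is expressed by a finite positive formula in $\rho$ and $\rho'$.

If $\theta$ and $\theta'$ are names, then $p(\theta)$ presents a copy of $M$, and $g(\theta,\theta')$ is the isomorphism from $p(\theta)$ to $p(\theta')$ induced by the identity of $M$. Also, $p(\nu_p)=p$.

\begin{lemma}\label{lem:translate}
Let $Z$ be the space of a pure sort, and $g\mapsto Q_g\subseteq Z$ an (effectively) closed family on $\cK^{\cong}_\Mor$. There is a (computable) positive formula $\Gamma(\rho,\rho',z)$ such that in each $M\in\cK$:
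\begin{enumerate}
\item for names $\theta,\theta'$, we have $\Gamma(\theta,\theta',z)$ if and only if $z\in Q_{g(\theta,\theta')}$;
\item $\Gamma(\rho,\rho',z)$ remains true when $\rho$ and $\rho'$ are enlarged.
\end{enumerate}
\end{lemma}
\begin{proof}
The complement of the graph of $Q$ is the union of a (computable) sequence of boxes $O_n\times W_n$. Here $W_n\subseteq Z$ is clopen, and $O_n$ says that finitely many components of $g$ miss given clopen sets. Put
\[\Gamma(\rho,\rho',z)=\bigwedge_n\big[z\notin W_n\ \vee\ g(\rho,\rho')\notin O_n\big].\]
The statement $g(\rho,\rho')\notin O_n$ is a finite disjunction of statements that a component meets a clopen set. So it is positive and monotone.
\end{proof}

An \emph{invariant relation} of sort $\sigma$ on $\cK$ assigns to each $M\in\cK$ a closed set $Q^M\subseteq\sigma(M)$, in a way that is preserved by isomorphisms.

\begin{theorem}\label{thm:relations}
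An invariant relation $Q$ on $\cK$ is defined by a (computable) positive formula if and only if $p\mapsto Q^p$ is an (effectively) closed family.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, apply Lemma~\ref{lem:translate} to the family that sends a morphism with source $p$ to $Q^p$, and put $\Psi(\rho,w)=\Gamma(\rho,\rho,w)$. Define
\[\varphi(u)=(\exists A)(\forall\rho\in\Cov(A))(\exists w)\,[(w,u)\in\bar\sigma(\rho)\wedge\Psi(\rho,w)].\]
Let $\chi(\rho,u)$ be the part of $\varphi$ after the cover quantifier. It is closed and monotone in $\rho$. By (\ref{eq:lift}) and invariance, if $\theta$ is a name then $\chi(\theta,u)$ holds exactly when $u\in Q^M$.

If $u\in Q^M$, then $\chi(\theta,u)$ holds for all names, hence on all of $\Cov(M)$ by Lemma~\ref{lem:dense}. So $\varphi(u)$ holds with $A=M$. Conversely, suppose $\varphi(u)$ holds with witness $A$, and let $\theta$ be any name. Then $\chi(\theta|A,u)$ holds, so $\chi(\theta,u)$ holds by monotonicity, and $u\in Q^M$.
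\end{proof}

\section{Continuous and computable functors}\label{sec:main}

Throughout the rest of the paper, $\sS$ denotes the sort $\V(\V(\sC\times\sM)\times\sC)$.

\subsection{Coding the points of a functor}

Let $F\colon\cK^{\cong}\to\Str(L')$ be a functor and $M\in\cK$. The structures presented by $F(p(\theta))$, for names $\theta$ of $M$, are coherently identified by the isomorphisms $F(g(\theta,\theta'))$. We write $F[M]$ for the resulting structure, and $[\theta,c]$ for its point with code $c$ in $F(p(\theta))$. Thus
\begin{equation}\label{eq:same}
[\theta,c]=[\theta',c']\iff (c,c')\text{ is in the graph of }F(g(\theta,\theta')),
\end{equation}
where the left side includes the assertion that both points are defined.

An isomorphism $f\colon M\to N$ induces the map $[\theta,c]\mapsto[f\theta,c]$ from $F[M]$ to $F[N]$, where $f\theta=(\id\times f)[\theta]$. If $g\colon p\to p'$ presents $f$, then $g(f\nu_p,\nu_{p'})=g$, so the induced map is the one presented by $F(g)$.

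\begin{lemma}\label{lem:criterion}
Let $F$ be continuous (computable). Suppose that for each $M\in\cK$ we have a set $\Delta^M\subseteq\sS(M)$ and a surjection $v\colon\Delta^M\to F[M]$, both compatible with isomorphisms. Suppose also that
\[H^p=\{(w,d)\mid w\text{ is a code for some }\Xi\in\Delta^{M_p}\text{ with }v(\Xi)=[\nu_p,d]\}\]
is an (effectively) closed family. Then $F$ is continuously (computably) isomorphic to $F_I$ for a (computable) positive interpretation $I$ of sort $\sS$.
\end{lemma}
\begin{proof}
Since $H^p$ is closed, $\Delta^M$ is closed and $v$ has a closed graph. So $v$ is a quotient map. Its kernel is an invariant relation whose set of codes is
\[\{(w,w')\mid(\exists d)\,[(w,d)\in H^p\wedge(w',d)\in H^p]\}.\]
For $S\in L'$, the preimage of $S^{F[M]}$ under $\sigma_S(v)$ is an invariant relation. By (\ref{eq:lift}), its set of codes is
\[\{w\mid(\exists z\in S^{F(p)})\,(w,z)\in\bar\sigma_S(H^p)\}.\]
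These are (effectively) closed families, so Theorem~\ref{thm:relations} provides formulas for them. The formulas form an interpretation $I$, and $v$ induces an isomorphism $I(M)\to F[M]$ that is natural in $M$. At $p$ this isomorphism has graph $(j\times\id)[H^p]$, and its inverse has the transposed graph. Both are (effectively) closed families.
\end{proof}

\begin{lemma}\label{lem:sections}
Every continuous (computable) functor $F\colon\cK^{\cong}\to\Str(L')$ satisfies the hypothesis of Lemma~\ref{lem:criterion}.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:translate} to the family of graphs of the morphisms $F(g)$. We obtain a formula $\Gamma(\rho,c;\rho',c')$ that is monotone in $\rho$ and $\rho'$. By (\ref{eq:same}), for names it expresses $[\theta,c]=[\theta',c']$. For $\Xi$ of sort $\sS$, let $\Sec(\Xi)$ be the conjunction of
\begin{align}
&(\exists A)(\forall\rho\in\Cov(A))(\exists c)\ (\rho,c)\in\Xi,\label{eq:total}\\
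&(\forall(\rho,c)\in\Xi)(\forall(\rho',c')\in\Xi)\ \Gamma(\rho,c;\rho',c').\label{eq:consistent}
\end{align}
Put $\Delta^M=\Sec^M$.

Let $\Xi\in\Delta^M$. For every name $\theta$ there is $(\rho,c)\in\Xi$ with $\rho\subseteq\theta$, as we see by taking $\rho=\theta|A$ in (\ref{eq:total}). Suppose $(\rho,c)$ and $(\rho',c')$ are in $\Xi$, and $\theta\supseteq\rho$ and $\theta'\supseteq\rho'$ are names. Then (\ref{eq:consistent}) and monotonicity give $[\theta,c]=[\theta',c']$. So we can define
\[v(\Xi)=[\theta,c]\quad\text{for any $(\rho,c)\in\Xi$ and any name $\theta\supseteq\rho$}.\]
This definition is compatible with isomorphisms.

To see that $v$ is onto, fix $\xi\in F[M]$ and let $\Xi$ be the closure of
\[\{(\theta,c)\mid\theta\text{ is a name and }[\theta,c]=\xi\}.\]
The projection of $\Xi$ to the first coordinate is closed and contains all names. By Lemma~\ref{lem:dense} it contains $\Cov(M)$, so (\ref{eq:total}) holds with $A=M$. Any two members of the displayed set satisfy $\Gamma$, and $\Gamma^M$ is closed, so (\ref{eq:consistent}) holds. Clearly $v(\Xi)=\xi$.

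Finally, we compute $v$ using the name $\nu_p$. A code $\tilde\rho$ represents a subset of $\nu_p$ exactly when $\tilde\rho\subseteq E^p$. Therefore
\[(w,d)\in H^p\iff w\in\Sec^p\ \wedge\ (\exists(\tilde\rho,c)\in w)\,[\tilde\rho\subseteq E^p\wedge(c,d)\in E^{F(p)}].\]
This is an (effectively) closed family by Lemma~\ref{lem:sound} and Section~\ref{sec:families}.
\end{proof}

\subsection{From isomorphisms to homomorphisms}

If $p\subseteq p'$ are presentations, then $q_p(s)\mapsto q_{p'}(s)$ is a homomorphism. We denote the corresponding morphism by $\iota_{p,p'}$.

\begin{lemma}\label{lem:inclusions}
Let $F,F'\colon\cK\to\Str(L')$ be continuous functors. If $p\subseteq p'$ in $\cK$, then $F(p)\subseteq F(p')$ and $F(\iota_{p,p'})=\iota_{F(p),F(p')}$. Every continuous natural transformation between the restrictions of $F$ and $F'$ to $\cK^{\cong}$ is natural on $\cK$.
\end{lemma}
\begin{proof}
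We have $\id_p\subseteq\iota_{p,p'}$, and continuous maps preserve $\subseteq$. So $F(p)\subseteq F(p')$, and the graph of $F(\iota_{p,p'})$ contains $E^{F(p)}$. This is the first claim. If $\eta$ is a continuous transformation then $\eta_p\subseteq\eta_{p'}$, which says that $\eta$ is natural for $\iota_{p,p'}$.

Now let $f\colon M\to N$ be any homomorphism. Choose names $\theta$ of $M$ and $\theta'$ of $N$ with disjoint domains. Then $\theta''=f\theta\cup\theta'$ is a name of $N$, we have $p(\theta)\subseteq p(\theta'')$, and $\iota_{p(\theta),p(\theta'')}$ presents $f$. So every morphism is a composite of isomorphisms and a morphism of the form $\iota_{p,p'}$.
\end{proof}

We write $\Fun$ for categories of continuous functors and continuous natural transformations.

\begin{theorem}[Strong conceptual completeness]\label{thm:main}
For every class $\cK$ of $L$-structures closed under isomorphism, the functors
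\[\Int(\cK,L')\longrightarrow\Fun(\cK,\Str(L'))\longrightarrow\Fun(\cK^{\cong},\Str(L')),\]
given by $I\mapsto F_I$ and by restriction, are equivalences of categories. Every continuous functor is isomorphic to $F_I$ for an interpretation $I$ of sort $\sS$. The same holds with computable formulas, functors and natural transformations throughout.
\end{theorem}
\begin{proof}
The composite is essentially surjective, using only the sort $\sS$, by Lemmas~\ref{lem:criterion} and~\ref{lem:sections}. It is faithful by definition. To see that it is full, let $\eta$ be a natural transformation from $F_I$ to $F_J$ on $\cK^{\cong}$. The graphs of the $\eta_p$, pulled back along $j\times j$, form an (effectively) closed family. By naturality they are the sets of codes of an invariant relation, and this relation is definable by Theorem~\ref{thm:relations}.

Thus the composite is an equivalence. Restriction is fully faithful by Lemma~\ref{lem:inclusions}, so both functors are equivalences.
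\end{proof}

\section{Borel functors}\label{sec:borel}

In the Borel case monotonicity is lost, and Baire category takes its place. In extended formulas, $\Full$ lets us express $\rho\in\Cov(M)$ and quantify over $\Cov(M)$. \emph{Generic} means belonging to a suitable comeager subset of $\Cov(M)$ or $\Cov(M)^2$. By Lemma~\ref{lem:dense}, generic relations are names.

\begin{lemma}\label{lem:boreltranslate}
Let $Z$ be the space of a pure sort, and $g\mapsto Q_g\in\PU(Z)$ a Borel map on $\cK^{\cong}_\Mor$.
\begin{enumerate}
\item There is an extended formula $\Gamma(\rho,\rho',z)$ such that, in each $M\in\cK$ and for generic $(\rho,\rho')$, it defines $Q_{g(\rho,\rho')}$.
\item Add a relation symbol $\nu$ of sort $\sC\times\sM$. There is an extended formula $\Gamma'(\rho,z)$ such that, whenever $M\in\cK$ and $\nu$ is interpreted by a name of $M$, for generic $\rho$ it defines $Q_{g(\rho,\nu)}$.
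\item If $Q_g=Q_p$ depends only on the source $p$ of $g$, there is an extended $L$-formula $\Psi(\rho,z)$ that defines $Q_{p(\rho)}$ for generic $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), consider the sets $P$ of tuples of closed sets for which there is an extended formula $\psi_P(\rho,\rho')$ that is generically equivalent to $g(\rho,\rho')\in P$ in every $M$. They include the sets saying that a component meets a clopen set, and they are closed under countable intersections. They are closed under complements, using the formula
\[(\rho\in\Cov(M)\wedge\rho'\in\Cov(M))\setminus\psi_P,\]
because an open subset of $\Cov(M)^2$ differs from its closure by a nowhere dense set. So they include all Borel sets.

For each clopen $W\subseteq Z$, choose a Borel set $P_W$ whose trace on $\cK^{\cong}_\Mor$ is $\{g\mid Q_g\cap W\neq\emptyset\}$. Put $\Gamma=\bigwedge_W[z\notin W\vee\psi_{P_W}]$. The proofs of (2) and (3) are the same, with one generic variable and with $g(\rho,\nu)$ or $p(\rho)$ in place of $g(\rho,\rho')$.
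\end{proof}

\begin{theorem}\label{thm:borelrelations}
An invariant relation $Q$ on $\cK$ is defined by an extended formula if and only if $p\mapsto Q^p$ is Borel.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, take $\Psi$ from Lemma~\ref{lem:boreltranslate}(3) and put
\[\varphi(u)=(\forall\rho\in\Cov(M))(\exists w)\,[(w,u)\in\bar\sigma(\rho)\wedge\Psi(\rho,w)].\]
The part after the cover quantifier is closed in $\rho$, and for generic $\rho$ it is equivalent to $u\in Q^M$. So $\varphi$ defines $Q$.
\end{proof}

\begin{theorem}[Borel strong conceptual completeness]\label{thm:borel}
The assignment $I\mapsto F_I$ is an equivalence from the category of extended interpretations of $L'$ over $\cK$ to the category of Borel functors $\cK^{\cong}\to\Str(L')$ and Borel natural transformations. Every Borel functor is isomorphic to $F_I$ for an interpretation $I$ of sort $\sS$.
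\end{theorem}
\begin{proof}
Full faithfulness follows as in Theorem~\ref{thm:main}, using Theorem~\ref{thm:borelrelations}. With the same replacement, the proof of Lemma~\ref{lem:criterion} works for Borel functors and Borel families of closed sets $H^p$. So it suffices to construct $\Delta^M$ and $v$ for a given Borel functor $F$.

Apply Lemma~\ref{lem:boreltranslate} to the graphs of the morphisms $F(g)$, to obtain $\Gamma(\rho,c;\rho',c')$ and $\Gamma'(\rho,c,d)$. Call a pair of names $(\theta,\theta')$ \emph{good} if, for all $c$ and $c'$, the formula $\Gamma(\theta,c;\theta',c')$ is equivalent to $[\theta,c]=[\theta',c']$. Generic pairs are good. Let $\Sec(\Xi)$ be the conjunction of (\ref{eq:consistent}) with
\[(\forall\rho\in\Cov(M))(\exists c)\ (\rho,c)\in\Xi,\]
and put $\Delta^M=\Sec^M$.

By the Kuratowski--Ulam theorem, there is a name $\theta_0$ such that $(\theta_0,\theta)$ is good for generic $\theta$. Given $\Xi\in\Delta^M$, choose $c_0$ with $(\theta_0,c_0)\in\Xi$ and put $v(\Xi)=[\theta_0,c_0]$. By (\ref{eq:consistent}), for generic $\theta$ every $c$ with $(\theta,c)\in\Xi$ satisfies $[\theta,c]=v(\Xi)$. This property characterizes $v(\Xi)$, so $v$ does not depend on the choices and is compatible with isomorphisms.

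Next fix $\xi\in F[M]$. The map $\theta\mapsto\{c\mid[\theta,c]=\xi\}$ from names to $\V(C)$ is Borel, by (\ref{eq:same}) with $(\theta',c')$ held fixed. So its restriction to some comeager set $N$ of names is continuous. Let $\Xi$ be the closure of
\[\{(\theta,c)\mid\theta\in N\text{ and }[\theta,c]=\xi\}.\]
It projects onto $\Cov(M)$ because $N$ is dense. Take two members $(\theta,c)$ and $(\theta',c')$ of the displayed set, and choose good pairs $(\theta_n,\theta'_n)\in N^2$ converging to $(\theta,\theta')$. By continuity there are $c_n\to c$ and $c'_n\to c'$ with $[\theta_n,c_n]=[\theta'_n,c'_n]=\xi$. Since $\Gamma^M$ is closed, $\Gamma(\theta,c;\theta',c')$ holds. Hence $\Xi\in\Delta^M$, and $v(\Xi)=\xi$.

Finally, consider the formula
\[\Sec(\Xi)\wedge(\forall\rho\in\Cov(M))(\exists c)\,[(\rho,c)\in\Xi\wedge\Gamma'(\rho,c,d)].\]
When $\Sec(\Xi)$ holds, the part after the cover quantifier is closed in $\rho$ and generically equivalent to $v(\Xi)=[\nu,d]$. So $H^p$ is the set of codes for this formula in $(M_p,\nu_p)$. That structure is presented by $(p,E^p)$, so $H^p$ is a Borel family of closed sets by Lemma~\ref{lem:sound}.
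\end{proof}

\section{Optimality}\label{sec:optimal}

In this section $L=L'=\emptyset$. A functor $F$ is a \emph{subquotient} of a functor $T$ if, for nonempty $X$, there are closed sets $D(X)\subseteq T(X)$ preserved by the maps $T(f)$, and natural continuous surjections $e_X\colon D(X)\to F(X)$. Put
\[T_0(X)=X^\IN\times C,\qquad T_1(X)=\V(X^\IN\times C)^\IN.\]

The subquotients of $T_0$ include the identity functor, and are closed under countable products, finite coproducts, closed subfunctors and quotients. So they include all imaginary sorts of countable dual geometric logic.

A sort in which $\sM$ never occurs under two $\V$'s is a finite product of copies of $\sM$, pure sorts, and hyperspaces of products of these. So it is a subquotient of $T_1$, and the same holds for any positive interpretation of that sort.

\begin{theorem}\label{thm:optimal}
The functors $\V$, $\V\V$, and the space of components $\pi_0$ are given by computable positive interpretations, but:
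\begin{enumerate}
\item $\V$ is not a subquotient of $T_0$;
\item $\V\V$ is not a subquotient of $T_1$;
\item $\pi_0$ is not isomorphic to a positive interpretation that avoids the cover quantifier.
\end{enumerate}
\end{theorem}
\begin{proof}
The functors $\V$ and $\V\V$ are sorts. A set $A$ is connected if and only if, for every $\rho\in\Cov(A)$, either all first coordinates in $\rho$ begin with the same bit, or some point is paired with two sequences that begin with different bits. So lying in a common connected set is a positive condition, and it defines $\pi_0$.

For (1) and (2), note that $T_i$ is the inverse limit of the functors
\[T_{0,m}(X)=X^m\times2^m,\qquad T_{1,m}(X)=\V(X^m\times2^m)^m.\]
Suppose $F$ is a subquotient of $T_i$, and that $F(2)$ is finite. By compactness there is $m$ such that $e_2(u)$ depends only on the image of $u$ in $T_{i,m}(2)$.

Let $X$ have $k\geq 2$ points, and call $(F(f)(\xi))_{f\colon X\to2}$ the \emph{profile} of $\xi\in F(X)$. By naturality, the profile of $e_X(u)$ depends only on the image of $u$ in $T_{i,m}(X)$. So there are at most $(2k)^m$ profiles if $i=0$, and at most $2^{m(2k)^m}$ if $i=1$.

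For $F=\V$, all $2^k$ points have different profiles. For $F=\V\V$, let $\mathcal A$ be a family of subsets of $X$ of size $\lfloor k/2\rfloor$. A set of this size, with characteristic function $f$, belongs to $\mathcal A$ if and only if $\{1\}\in\V\V(f)(\mathcal A)$. So there are at least $2^{\binom{k}{\lfloor k/2\rfloor}}$ profiles. In both cases we get a contradiction for large $k$.

For (3), let $h\colon X\to Y$ be any function between compacta, not necessarily continuous. Define $h_\sigma\colon\sigma(X)\to\sigma(Y)$ by $h_\sM=h$ and $h_\sC=\id$, coordinatewise on products, and by letting $h_{\V\sigma}(A)$ be the closure of $h_\sigma[A]$. By induction, these maps preserve every positive formula without the cover quantifier. The only nontrivial case is $(\forall x\in A)\,\varphi$, where we use that $\varphi^Y$ is closed. Another induction gives $(hk)_\sigma=h_\sigma\circ\sigma(k)$ for continuous $k$.

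Take $X=[0,1]$ and $Y=2$, with $h(0)=0$ and $h(1)=1$. Let $k_0,k_1\colon 1\to X$ be the endpoints. Suppose $I$, of sort $\tau$, is isomorphic to $\pi_0$ and avoids the cover quantifier. By Lemma~\ref{lem:inclusions} the isomorphism is natural for all maps. Choose $u$ in the domain of $\varepsilon$ over the one-point space.

Since $X$ is connected, $\varepsilon(\tau(k_0)(u),\tau(k_1)(u))$ holds in $X$. Applying $h_\tau$ shows that $\varepsilon(\tau(hk_0)(u),\tau(hk_1)(u))$ holds in $Y$. Hence $\pi_0(hk_0)=\pi_0(hk_1)$, which is false.
\end{proof}

\section{Turing functors}\label{sec:turing}

The output of a computable functor depends only on the input presentation. The functors of \cite{HMMM} are given by Turing functionals, and in our setting the output of such a functional may depend on the order in which information arrives. We show that this gives nothing new. The result is an effective form of descent along open surjections (compare \cite{JT,MW}).

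A \emph{description} of $p$ is a sequence $b\in\IN^\IN$ that lists the basic open sets containing $p$. Let $B$ be the space of descriptions of objects of $\cK$, and $\delta\colon B\to\cK_\Obj$ the natural map. For a finite sequence $s$, let $O_s$ be the intersection of the basic open sets listed in $s$. Then $\delta$ maps the descriptions that extend $s$ onto $O_s\cap\cK_\Obj$.

Let $\cC$ be $\cK$ or $\cK^{\cong}$. The category $\delta^*\cC$ has object space $B$, and its morphisms are the triples $(b,g,b')$ with $g\colon\delta(b)\to\delta(b')$ in $\cC$. A \emph{Turing functor} on $\cC$ is a computable functor on $\delta^*\cC$.

\begin{theorem}\label{thm:turing}
Every continuous (computable) functor $F\colon\delta^*\cC\to\Str(L')$ is continuously (computably) isomorphic to $F_I\circ\delta$ for a (computable) positive interpretation $I$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to find a continuous (computable) functor $F'$ on $\cC$ with $F\cong F'\circ\delta$. For each $p$, the morphisms $F(b,\id_p,b')$ identify the structures presented by $F(b)$, for $b\in\delta^{-1}(p)$, with a single structure $X_p$.

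The set of tuples $(b,g,b',c,c')$ such that $(c,c')$ is not in the graph of $F(b,g,b')$ is the union of a (computable) sequence of boxes
\[[s]\times O\times[s']\times W\times W'.\]
Here $[s]$ and $[s']$ are cylinders, $O$ is basic open, and $W$ and $W'$ are clopen. Let $Y=\V(C)^{\IN^{<\IN}}$, which we embed computably in $C$. Call $\gamma\in Y$ \emph{admissible} for $p$ if:
\begin{enumerate}
\item $\gamma(s')\subseteq\gamma(s)$ whenever $s'$ extends $s$;
\item $\gamma(s)\neq\emptyset$ whenever $p\in O_s$;
\item for each box with $p\in O_s\cap O_{s'}$ and $\id_p\in O$, either $\gamma(s)\cap W=\emptyset$ or $\gamma(s')\cap W'=\emptyset$.
\end{enumerate}
Each requirement is a closed condition on $\gamma$ imposed under an open condition on $p$. So the admissible $\gamma$ form an (effectively) closed family.

For $b\in\delta^{-1}(p)$, the set $\gamma[b]=\bigcap_n\gamma(b|n)$ is nonempty by (1) and (2). By (3), $\gamma[b]\times\gamma[b']$ is contained in the graph of $F(b,\id_p,b')$. So all members of all the sets $\gamma[b]$ are codes for one point of $X_p$, which we call the \emph{value} of $\gamma$.

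Every $\xi\in X_p$ is a value. Indeed, let $\gamma(s)$ be the closure of the set of codes for $\xi$ in the presentations $F(b)$, as $b$ ranges over $[s]\cap\delta^{-1}(p)$. Conditions (1) and (2) are clear. Condition (3) holds because a clopen set that meets $\gamma(s)$ contains an actual code for $\xi$.

The relations
\[H^b=\{(\gamma,d)\mid\gamma\text{ is admissible for }\delta(b)\text{ and }(\exists c\in\gamma[b])\,(c,d)\in E^{F(b)}\}\]
form an (effectively) closed family, and $H^b$ says that $d$ is a code for the value of $\gamma$. So the value map is a name of $X_p$. Let $F'(p)$ be the corresponding presentation, and let $F'(g)$ present the map $X_p\to X_{p'}$ induced by $F(b,g,b')$.

The components of $F'(g)$ are obtained from those of $F(b,g,b')$ by relational composition with $H^b$, $H^{b'}$ and their liftings. Hence they are (effectively) closed families in $(b,g,b')$, and they do not depend on $b$ or $b'$. The surjection $(b,g,b')\mapsto g$ is effectively open, so they are (effectively) closed families in $g$. Thus $F'$ is continuous (computable), and the $H^b$ give the isomorphism $F'\circ\delta\cong F$.
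\end{proof}

\section{Functors that preserve inverse limits}\label{sec:limits}

The limit of an inverse sequence of structures $M_n$ is the inverse limit $M$ of the spaces, where $R^M$ consists of the elements whose projections lie in every $R^{M_n}$.

\begin{lemma}\label{lem:limits}
Let $F\colon\cK\to\Str(L')$ be a continuous functor. If $M\in\cK$ is the limit of an inverse sequence of nonempty structures $M_n\in\cK$, then $F[M]$ is the limit of the structures $F[M_n]$.
\end{lemma}
\begin{proof}
Let $f_n\colon M_{n+1}\to M_n$ be the bonding maps, and choose a continuous surjection $h\colon C\to\prod_nM_n$. Put
\[D_n=\{s\mid h(s)_k=f_k(h(s)_{k+1})\text{ for all }k<n\}.\]
The map $s\mapsto h(s)_n$ on $D_n$ is a name $\theta_n$ of $M_n$, and the restriction of $h$ to $\bigcap_nD_n$ is a name $\theta$ of $M$. The presentations $p_n=p(\theta_n)$ decrease, and their intersection is $p=p(\theta)$. The bonding maps and projections are presented by $\iota_{p_{n+1},p_n}$ and $\iota_{p,p_n}$.

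By Lemma~\ref{lem:inclusions}, the $F(p_n)$ decrease and contain $F(p)$, and $F$ preserves these morphisms. Since $p_n$ converges to $p$, continuity gives $\bigcap_nF(p_n)=F(p)$. By compactness, a decreasing intersection of presentations presents the inverse limit.
\end{proof}

The next theorem concerns ordinary functors, with no presentations involved. We use Michael's theorem \cite{Michael} that a lower semicontinuous map from a zero-dimensional separable metrizable space to the nonempty closed subsets of a Polish space has a continuous selection. Applying it on clopen pieces of the domain gives a sequence of continuous selections that is dense in each value.

\begin{theorem}\label{thm:limits}
For an endofunctor $F$ of the category of compacta, the following are equivalent:
\begin{enumerate}
\item $F$ preserves limits of inverse sequences;
\item $F$ is isomorphic to the functor presented by a continuous functor $\CHS\to\CHS$;
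\item $F$ is isomorphic to the functor given by a positive interpretation of sort $\sS$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (2) and (3) is Theorem~\ref{thm:main}. Lemma~\ref{lem:limits} shows that (2) implies (1), since a sequence with an empty term is eventually constant. Now assume (1). By Theorem~\ref{thm:turing}, it suffices to present $F$ by a continuous functor on $\delta^*\CHS$.

We first embed the presented spaces in the Hilbert cube $Q=[0,1]^\IN$. For $b\in B$, let $\Phi(b)$ be the set of continuous functions $C\to[0,1]$ that are constant on the classes of $E^{\delta(b)}$. It is nonempty and closed in the uniform metric.

We check that $\Phi$ is lower semicontinuous. Let $f\in\Phi(b)$ and $r>0$. For $b'$ near $b$, the function $f$ varies by less than $r$ on each class of $p'=\delta(b')$. On $M_{p'}$, the maximum of $f$ over a class is upper semicontinuous and the minimum is lower semicontinuous. The Kat\v{e}tov--Tong insertion theorem gives a continuous $h$ on $M_{p'}$ with $\max f-r\leq h\leq\min f$. Extend $h\circ q_{p'}-f$ to $C$ with values in $[-r,r]$, add $f$, and truncate to $[0,1]$. The result is a member of $\Phi(b')$ within distance $r$ of $f$.

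A dense sequence of selections of $\Phi$ gives maps $e_b\colon C\to Q$ that are jointly continuous, and that induce embeddings of $M_{\delta(b)}$ onto the sets $X_b=e_b[D_{\delta(b)}]$. The sets $X_b$ form a closed family. For a morphism $(b,g,b')$, where $g$ has graph $G$, the set $Y=(e_b\times e_{b'})[G]$ is the graph of the induced map $f\colon X_b\to X_{b'}$. These sets also form a closed family.

Let $\mathcal P$ be the countable set of finite unions of closed rational boxes in $Q$. For closed $X\subseteq Q$, let $\cN(X)$ consist of those $P\in\mathcal P$ that contain $X$ in their interior. We use the same notation in $Q\times Q$. By (1), $F(X)$ is the limit of the $F(P)$ for $P\in\cN(X)$.

Fix a name $\theta_P$ of each $F(P)$, and identify $C$ with $C^{\mathcal P}$. Say that $x\in C^{\mathcal P}$ codes $\xi\in F(X_b)$ if $\theta_P(x_P)$ is defined and equals the image of $\xi$, for every $P\in\cN(X_b)$. This is a name of $F(X_b)$. Its PER is a closed family in $b$, because it is defined by closed conditions imposed under the open conditions $P\in\cN(X_b)$.

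Let $x$ code $\xi\in F(X_b)$ and $x'$ code $\xi'\in F(X_{b'})$. Since $Y$ projects homeomorphically onto $X_b$, we have $F(f)(\xi)=\xi'$ if and only if some point of $F(Y)$ projects to both $\xi$ and $\xi'$. By (1) and compactness, this is equivalent to the following condition. For all $P\in\cN(X_b)$, $P'\in\cN(X_{b'})$ and $T\in\cN(Y)$ with $T\subseteq P\times P'$, the pair $(\theta_P(x_P),\theta_{P'}(x'_{P'}))$ is in the image of $F(T)\to F(P)\times F(P')$. These are again closed conditions imposed under open ones. So the graphs presenting the maps $F(f)$ form a closed family, as required.
\end{proof}

\section{Countable invariants and shape}\label{sec:shape}

A \emph{countable structure} is an object of $\ODS$ together with countably many saturated relations, each with the lower powerspace topology (see \cite{dBlogic}). Its computable points are the c.e.\ presented structures.

We use two classical results. Every nonempty compactum is the limit of an inverse sequence of compact polyhedra with surjective bonding maps \cite{Freudenthal}. Two compacta have the same shape if and only if such sequences for them are isomorphic in the pro-homotopy category \cite{MS}.

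The step from continuity to homotopy invariance below is also classical. What is new is that the functor is only assumed to be defined on homeomorphisms.

\begin{theorem}\label{thm:shape}
Let $\cK$ be either the class of all compacta, or the class of structures $(X,\Full)$ where $X$ is a continuum with more than one point. Let $F$ be a continuous functor, or a Turing functor, from $\cK^{\cong}$ to countable structures. If $X,Y\in\cK$ have the same shape, then $F$ assigns them isomorphic structures.
\end{theorem}
\begin{proof}
For a countable structure $N$, let $N^*$ be the compact space $2^N$ of subsets of $N$, presented as in \cite{dB}. Equip it with the graphs of the Boolean operations and, for each $k$-ary relation $S$ of $N$, with the closed relation $(x_1\times\cdots\times x_k)\cap S=\emptyset$. Then $N\mapsto N^*$ is a computable functor on isomorphisms, and $N$ is recovered from $N^*$ as its set of atoms.

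So we may assume instead that $F$ takes values in zero-dimensional compact structures. By Theorems~\ref{thm:main} and~\ref{thm:turing}, we may also assume that $F$ is a continuous functor on all of $\cK$. We identify structures with their presentations.

If $h_t$ is a homotopy through homomorphisms, then the graphs of the $h_t$ form a closed family. So do the graphs of the $F(h_t)$, which therefore form a homotopy. Its target is zero-dimensional, so $F(h_0)=F(h_1)$.

We claim that, on the polyhedra in $\cK$, the functor $F$ factors through the homotopy category. For the first class we have just shown this. For the second class the homomorphisms are the surjections. So we must show that every homotopy class contains a surjection, and that homotopic surjections have the same image under $F$.

Let $P$ and $P'$ be connected polyhedra with more than one point. Identify a closed ball inside a top-dimensional simplex of $P$ with the Euclidean unit ball. For $0\leq r\leq\frac12$, let $k_r\colon P\to P$ collapse the ball of radius $r$ to the center $o$, stretch the remaining annulus over the unit ball, and fix all other points. These maps are surjective, and $k_0=\id$.

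Given $f\colon P\to P'$ and a path $\gamma$ in $P'$ starting at $f(o)$, define $f*\gamma$ to be $\gamma(1-2|x|)$ for $|x|\leq\frac12$, and $f\circ k_{1/2}$ elsewhere. Shrinking $\gamma$ and then letting $r$ decrease to $0$ gives a homotopy from $f*\gamma$ to $f$. The image of every stage contains $f[P]$. By the Hahn--Mazurkiewicz theorem $\gamma$ can be chosen surjective, so every homotopy class contains a surjection.

Let $\mathrm{pr}\colon P\times[0,1]\to P$ be the projection, and $i_0$ the inclusion of $P$ at level $0$. Put $s=i_0*\gamma$, where $\gamma$ is a path onto $P\times[0,1]$. Then $s$ is surjective, and $\mathrm{pr}\circ s=\id*(\mathrm{pr}\circ\gamma)$ is homotopic to the identity through surjections. Hence $F(\mathrm{pr})$ is a split epimorphism.

Now let $H$ be a homotopy between surjections $f,f'\colon P\to P'$. The maps $H(x,\lambda t)$ and $H(x,1-\lambda(1-t))$, for $0\leq\lambda\leq1$, are surjections from $P\times[0,1]$ to $P'$. They join $H$ to $f\circ\mathrm{pr}$ and to $f'\circ\mathrm{pr}$. Therefore $F(f)\circ F(\mathrm{pr})=F(f')\circ F(\mathrm{pr})$, and so $F(f)=F(f')$. This proves the claim.

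Finally, we may assume $X$ and $Y$ are nonempty, and write them as limits of polyhedra $P_n$ and $P'_n$ with surjective bonding maps. For the second class the polyhedra are connected, they eventually have more than one point, and the limit of the relations $\Full$ is again $\Full$. If $X$ and $Y$ have the same shape, then the claim shows that the inverse sequences $(F[P_n])$ and $(F[P'_n])$ are isomorphic as pro-objects. Their limits are therefore isomorphic, and by Lemma~\ref{lem:limits} these limits are $F[X]$ and $F[Y]$.
\end{proof}

\end{document}
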